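\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\medskip\noindent{\sc #1}}

\begin{document}
\title{Periodic and aperiodic minimizers in 1D local mean field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study 1D free energies with an even double well and a completely monotone repulsion. We prove that every minimizer is constant or simply periodic if the well satisfies a condition that includes the quartic and logarithmic wells, or if the repulsion has infinite first moment. This removes, in these cases, the convexity assumption of Giuliani, Lebowitz and Lieb. In general there is no periodic minimizer: for a suitable even Lipschitz double well and a sum of two exponentials, all minimizers are Sturmian. We also show that an arbitrarily small magnetic field can destroy periodicity, even for the well $(|t|-1)^2$.
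\end{abstract}

\section{Introduction}

We consider free-energy functionals on the line in which a gradient term and a double well $F$ favor a uniform phase, while a long range repulsion $v$ opposes it. Such functionals describe magnetic films, copolymers and other systems that form stripes, and their minimizers are usually assumed to be periodic.

The basic result valid for all values of the parameters is due to Giuliani, Lebowitz and Lieb \cite{GLL}. For even $F$ and completely monotone $v$, they showed that the ground state energy is obtained from functions that are either periodic with zero average or of constant sign. They identified the second alternative only for $F$ convex on $\R^+$, where it reduces to a constant. This excludes the quartic well and the mean field free energy of the Ising model. Their method also excludes a magnetic field, which is listed as an open problem in \cite{GLLrev}. The field was later included for sharp interfaces, where the ground states are again periodic \cite{GLLfield}.

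It is natural to expect that a periodic or constant ground state always exists. We prove this, and classify the minimizers, for a class of wells containing all the examples of \cite{GLL}, and for every smooth even well when $xv(x)$ is not integrable. We then show that the general statement is false, both for even wells without a field and for convex wells in a small field. The results are stated in Section \ref{two}, and those without a field are proved in Section \ref{three}. Section \ref{four} treats the example with a field. Related work is discussed in Section \ref{five}.

\section{Formulation of model and statement of results}\label{two}

The formal free energy is
\begin{equation}
\cE(\phi)=\int\big[\phi'^2+F(\phi)-2h\phi\big]dx+\iint\phi(x)v(x-y)\phi(y)\,dx\,dy,
\qquad v(x)=\int_{(0,\infty)}\nu(d\alpha)\,e^{-\alpha|x|}.
\end{equation}
Here $\nu\ne0$ is a finite positive measure and $V=\int_\R v<\infty$. The function $F\ge0$ is continuous and even, positive on $(-1,1)$, and $F(1)=0$. The field $h$ is zero unless stated otherwise. The first two definitions are those of \cite{GLL}.

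\head{Definition 1.} {\it A function $\phi\in H^1_{\rm loc}(\R)$ is an {\bf infinite volume ground state} if no change of $\phi$ in a bounded interval lowers $\cE$. The {\bf specific ground state energy} $e_0$ is the limit as $L\to\infty$ of $L^{-1}$ times the infimum of the functional restricted to $[0,L]$.}

\head{Definition 2.} {\it For $0\le f\in H^1_0([0,T])$, let $\varphi[f]$ be the extension of $f$ that is odd about $0$ and $T$. Let $e_\infty(f)$ be its energy per unit length, and let $e_T=\inf_f e_\infty(f)$. If $f>0$ on $(0,T)$, the translates of $\varphi[f]$ are called {\bf simply periodic}.}

\medskip
Theorem 1 of \cite{GLL} states that $e_0=\inf_Te_T$ and that each $e_T$ is attained by some $f\le1$. It identifies $\lim_{T\to\infty}e_T$ with the infimum over functions of constant sign, and shows that this is $\min_t(F(t)+Vt^2)$ if $F$ is convex on $\R^+$.

To speak of all minimizers while disregarding isolated defects, we use the following notion.

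\head{Definition 3.} {\it A {\bf state} is a translation invariant probability measure $\mu$ on $C(\R)$, carried by $H^1_{\rm loc}$, with $\E[\phi^2+\phi'^2]<\infty$. Its energy is
$$e(\mu)=\E\big[\phi'^2+F(\phi)-2h\phi+\phi\,(v*\phi)\big].$$
A {\bf minimizer} is a state of least energy. A periodic function is identified with the uniform measure on its translates.}

\medskip
Ergodic components of minimizers are minimizers. The states with values in a fixed bounded interval and with $\E\phi'^2\le C$ form a weakly compact set. On this set $e$ is lower semicontinuous, and it depends continuously on $(v,h)\in L^1\times\R$, uniformly in $\mu$. Thus limits of minimizers are minimizers. The minimizers below are bounded, and two standard facts relate them to Definition 1.

(a) {\it Almost every sample of a minimizer is an infinite volume ground state.} Otherwise one of countably many perturbations lowers the energy by some $\delta>0$ with positive probability. Apply it at those points of a random translate of $L\mathbb Z$ where it does so. The gain per unit length is at least $c/L$, while the interaction between the perturbations is $o(1/L)$.

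(b) {\it A periodic infinite volume ground state is a minimizer.} Otherwise, replacing it on $[0,L]$ by a sample of a minimizer gains $cL$, at a boundary cost $o(L)$.

\head{Theorem 1. (Classification of minimizers).} {\it Let $F$ be $C^2$ on $[0,\infty)$; a corner at $0$ is allowed. Minimizers exist and have energy $e_0$.

(i) An ergodic minimizer is simply periodic, or identically zero, or almost surely has no zeros.

(ii) Suppose that
\begin{equation}\label{C}
F'(0+)\le0\qquad\text{and}\qquad \min\{F'',0\}\ \text{ is nondecreasing on }(0,1).
\end{equation}
Then, for every $v$, every ergodic minimizer is constant or simply periodic.

(iii) If $\int_0^\infty xv(x)dx=\infty$ then, without \eqref{C}, every ergodic minimizer is simply periodic or identically zero.

(iv) For a given $v$, the ergodic minimizers are constant or simply periodic for all such $F$ if and only if $\int_0^\infty xv=\infty$ or $\int_\R x^2v\le2$.}

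\head{Remark.} Condition \eqref{C} holds if $F$ is convex on $\R^+$. It also holds for $(t^2-1)^2$ and for the logarithmic mean field well of \cite{GLL}, since their second derivatives increase on $(0,1)$. That the latter is infinite for large $|t|$ is harmless: Lemma 1 below uses only $F\ge0$ outside $[-1,1]$. Part (iii) proves an expectation stated in Section 4 of \cite{GLL}, with the proviso that the minimizer may vanish.

\medskip
A two-sided sequence of two letters is {\it Sturmian} with irrational frequency $\rho$ if every block of length $n$ contains the second letter $\lfloor n\rho\rfloor$ or $\lceil n\rho\rceil$ times. Such a sequence is not periodic.

\head{Theorem 2. (Aperiodic ground states).} {\it There are $\lambda,\eps>0$ such that $v(x)=\lambda(e^{-|x|}+\eps e^{-2|x|})$ has the following property. For every irrational $\rho\in(0,1)$ there is an even, Lipschitz, piecewise quadratic $F$, strictly decreasing on $[0,1]$ and strictly increasing on $[1,\infty)$, for which no periodic or constant function is an infinite volume ground state. In every minimizer, almost surely, $|\phi|$ equals a positive constant except on a sequence of pulses of two heights, and the sequence of heights is Sturmian with frequency $\rho$.}

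\head{Theorem 3. (Magnetic field).} {\it Let $F(t)=(|t|-1)^2$ and $h_0>0$. There is a $v$ with $\int_0^\infty xv=\infty$ such that, for uncountably many $h\in(0,h_0)$, no periodic or constant function is an infinite volume ground state.}

\medskip
The pair $(F,v)$ in Theorem 3 satisfies the hypotheses of both (ii) and (iii) of Theorem 1. Thus evenness cannot be dropped from either statement.

\section{Proof of the main results}\label{three}

Put $w_\alpha=e^{-\alpha|\cdot|}*\phi$, so that $-w_\alpha''+\alpha^2w_\alpha=2\alpha\phi$. Let $w^D_\alpha$ solve the same equation on each nodal interval of $\phi$ and vanish at the zeros of $\phi$. The first lemma is the chessboard estimate of \cite{GLL} with its remainder.

\head{Lemma 1.} {\it Minimizers exist, have energy $e_0$, and satisfy $|\phi|\le1$. If an ergodic minimizer has zeros, then almost surely $w_\alpha=w_\alpha^D$ for $\nu$-almost every $\alpha$.}

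\pf{Proof.} Every state has $e(\mu)=\lim L^{-1}\E[\text{energy in }[0,L]]\ge e_0$. The formula $e_0=\inf_Te_T$ and compactness give a state with $e(\mu)=e_0$.

Let $\mu$ be any ergodic state with zeros. Its nodal intervals are almost surely bounded. Set $\epsilon(x)=e_\infty(f)$ if $x$ lies in a nodal interval on which $|\phi|$ has profile $f$, and $\epsilon(x)=F(0)$ if $\phi(x)=0$. On a nodal interval, $w^D_\alpha$ is, up to sign, the potential of $\varphi[f]$. Hence $\E\,\epsilon=\E[\phi'^2+F(\phi)+\int\nu(d\alpha)\,\phi w_\alpha^D]$. For the scalar product $(y,z)=\E[y'z'+\alpha^2yz]$, integration by parts gives
$$2\alpha\,\E\phi w_\alpha=(w_\alpha,w_\alpha),\qquad 2\alpha\,\E\phi w^D_\alpha=(w_\alpha,w^D_\alpha)=(w^D_\alpha,w^D_\alpha).$$
Therefore
\begin{equation}\label{chess}
e(\mu)=\E\,\epsilon+\int\frac{\nu(d\alpha)}{2\alpha}\,(w_\alpha-w_\alpha^D,w_\alpha-w_\alpha^D).
\end{equation}
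Since $\epsilon\ge e_0$, a minimizer has $\epsilon=e_0$ and $w_\alpha=w_\alpha^D$. The Dirichlet Green function is positive, so replacing $f$ by $\min\{f,1\}$ strictly lowers $e_\infty(f)$ unless $f\le1$. The same truncation applies to a state without zeros, because $v>0$. \qed

\head{Lemma 2.} {\it Let $\int_0^\infty xv=\infty$, and let $h$ be arbitrary. Any two bounded ergodic minimizers have the same mean.}

\pf{Proof.} Let $\phi_1,\phi_2$ be independent samples, with means $m_i$ and correlations $C_i(z)=\E\phi_i(0)\phi_i(z)$. Let $\chi_0\in\{0,1\}$ be an independent stationary process that flips at rate $\eps/2$. Put $\chi=\chi_0*1_{[0,1]}$ and $\phi=\chi\phi_1+(1-\chi)\phi_2$. At a given point, $\chi=\chi_0$ and $\chi'=0$ except with probability $O(\eps)$. Also $\chi_0(0)\neq\chi_0(z)$ with probability $(1-e^{-\eps|z|})/2$. With $D=C_1+C_2-2m_1m_2$, the energy of $\phi$ therefore exceeds the minimum by
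$$O(\eps)-\frac14\int_\R v(z)(1-e^{-\eps|z|})D(z)\,dz
=O(\eps)-\frac12\int\nu(d\alpha)\int_\alpha^{\alpha+\eps}d\beta\int_0^\infty ze^{-\beta z}D(z)\,dz .$$
By ergodicity, the innermost integral is $\beta^{-2}((m_1-m_2)^2+o(1))$ as $\beta\to0$. It is bounded for $\beta$ away from $0$. Since $\int\nu(d\alpha)\alpha^{-2}=\infty$, the excess is negative for small $\eps$ unless $m_1=m_2$. \qed

The next lemma places an arbitrary potential inside an even double well.

\head{Lemma 3.} {\it Let $\int_0^\infty xv<\infty$ and let $U$ be Lipschitz on $[0,b]$. There are $c,\delta>0$ and an even Lipschitz $F$, strictly decreasing on $[0,1]$, whose ergodic minimizers are exactly $\pm(c+\delta\psi)$. Here $\psi$ is any ergodic minimizer of $\E[\psi'^2+U(\psi)+\psi\,v*\psi]$ subject to $0\le\psi\le b$.}

\pf{Proof.} Choose $\delta$ with $\delta\,{\rm Lip}(U)<V$ and $c=1-\delta b\ge1/2$. Define
$$F(c+\delta t)=\delta^2(U(t)-U(b))+2Vc\delta(b-t),\qquad 0\le t\le b.$$
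This is strictly decreasing, and the energy of $c+\delta\psi$ is a constant plus $\delta^2$ times that of $\psi$. Put $F(t)=t-1$ for $t\ge1$ and $F(t)=F(c)+K(c-t)$ on $[0,c]$. By Lemma 1, it remains to show that minimizers have $|\phi|\ge c$ if $K$ is large.

Let $d=(c-|\phi|)_+$ and replace $\phi$ by $|\phi|+d$. The local energy drops by $\Delta=\E[\phi'^21_{d>0}+Kd]$. Let $\gamma(t)=\int_0^t(c-|s|)_+^{1/2}ds$, so that $\gamma(t)\ge t\gamma(1)$ on $[0,1]$. The product $\phi(0)\phi(z)$ increases by at most
$$d(0)+d(z)+C|\gamma(\phi(z))-\gamma(\phi(0))|,$$
where the last term covers the case of opposite signs. Since $\E|\gamma(\phi)'|\le\Delta/(2\sqrt K)$, the interaction increases by at most $(2V/K+CK^{-1/2}\int|z|v)\Delta$. For $K$ larger than a constant depending only on $v$, minimality forces $\Delta=0$. \qed

\pf{Proof of Theorem 1.} (i) Suppose that $\phi$ has zeros and is not identically zero. By (a), $|\int\phi'\chi'|\le C\int|\chi|$ for test functions $\chi$, so $\phi\in C^{1,1}$. On nodal intervals, $\phi''=\frac12F'(\phi)+v*\phi$.

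Translate an endpoint of a nodal interval to $0$. For almost every $\alpha$, the $C^2$ function $w_\alpha=w_\alpha^D$ has the sign of $\phi$ everywhere, and $w_\alpha'(0)\ne0$ by Hopf's lemma. So $0$ separates two nodal intervals of opposite signs. Let $X$ be the smaller of their lengths. Put $u(x)=\phi(x)+\phi(-x)$ and $z_\alpha(x)=w_\alpha(x)+w_\alpha(-x)$. These functions vanish at $0$ together with their derivatives, and on $(0,X)$
$$|u''|\le C|u|+\int\nu(d\alpha)|z_\alpha|,\qquad z_\alpha''-\alpha^2z_\alpha=-2\alpha u .$$

We show that $u=0$ by a Carleman estimate. Let $\Theta(x)=M(X+1-x)^2/2$ with $M\ge1$, and let $\|\cdot\|$ be the $L^2$ norm. For $g$ compactly supported in $(-\infty,X]$,
$$\|g'-(\Theta'\pm\alpha)g\|^2=\|g'\|^2+\|(\Theta'\pm\alpha)g\|^2+M\|g\|^2 .$$
Using both signs and $\Theta'\le-M$, we get
$$\|e^\Theta(y''-\alpha^2y)\|\ge\sqrt M(M+\alpha)\|e^\Theta y\|\qquad(\alpha\ge0)$$
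for $y\in H^2$ with such support. Redefine $u$ and $z_\alpha$ to be zero for $x<0$. Take a cutoff $\chi$ equal to $1$ up to $X_1<X$ and to $0$ near $X$. Since $\alpha|z_\alpha|,|z_\alpha'|\le4$,
\begin{align*}
\|e^\Theta\chi z_\alpha\|&\le2\|e^\Theta\chi u\|+C(1+\alpha^{-1})e^{\Theta(X_1)},\\
M^{3/2}\|e^\Theta\chi u\|&\le C\|e^\Theta\chi u\|+\int\nu(d\alpha)\|e^\Theta\chi z_\alpha\|+Ce^{\Theta(X_1)}.
\end{align*}
Hence $\|e^\Theta\chi u\|\le Ce^{\Theta(X_1)}$ for large $M$. Letting $M\to\infty$ gives $u=0$ on $[0,X_1]$. Thus adjacent nodal intervals carry reflected profiles, and $\phi$ is simply periodic.

\smallskip
(ii) The function $k^2+\hat v(k)=k^2+\int2\alpha(k^2+\alpha^2)^{-1}\nu(d\alpha)$ is strictly convex in $k^2$. Let $\ell>0$ be its minimum and $k_*\ge0$ the minimum point. Put $q=V-\ell$ and $U(t)=F(t)+\ell t^2$. By the spectral theorem, a state of mean $m$ satisfies
\begin{equation}\label{spec}
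e(\mu)\ge\E\,U(\phi)+qm^2,
\end{equation}
with equality only if the spectrum of $\phi-m$ lies in $\{\pm k_*\}$. We have $q=0$ exactly when $\int_\R x^2v\le2$. In that case $k_*=0$, and \eqref{spec} shows that all ergodic minimizers are constant, for any $F$.

Let $q>0$, and let $\mu$ be an ergodic minimizer with $0<\phi\le1$. By \eqref{C} there is $\bar t\in[0,1]$ such that $U'$ is convex and nonincreasing on $[0,\bar t]$, and $U''>0$ on $(\bar t,1)$. The convex envelope $U^{**}$ of $U$ on $[0,1]$ is therefore affine on some $[0,t_*]$ with $t_*\ge\bar t$, and equal to the strictly convex function $U$ on $[t_*,1]$. By \eqref{spec} and Jensen's inequality, $e(\mu)\ge U^{**}(m)+qm^2$.

If $m\ge t_*$, the right side is the energy of the constant $m$. Equality must then hold in Jensen's inequality, which forces $\phi\equiv m$.

If $m<t_*$, put $p=m/t_*$, $D=U(0)-U(t_*)$ and $Q=qt_*^2$. Then $e(\mu)\ge U(0)-pD+Qp^2$. If $D\le0$, the function $0$ has lower energy. So let $D>0$. The function $-U'$ is concave and nonnegative on $[0,\bar t]$. On $[\bar t,t_*]$ it is decreasing, with $-U'(t_*)\ge D/t_*>0$. So $-U'(t)/t$ is nonincreasing on $(0,t_*]$, that is, $U(\sqrt s)$ is convex on $[0,t_*^2]$. Hence $U(t)\le U(0)-Dt^2/t_*^2$ for $|t|\le t_*$, and $t_*\cos k_*x$ has energy at most $U(0)-D/2$. The constant $t_*$ has energy $U(0)-D+Q$. Since
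$$p^2(Q-D)+(1-p^2)(-D/2)<Qp^2-pD,$$
one of these two functions has lower energy than $\mu$. This is a contradiction.

\smallskip
(iii) Lemma 2, applied to $\phi$ and $-\phi$, shows that an ergodic minimizer has mean zero. Now use (i).

\smallskip
(iv) Sufficiency was just proved. Suppose that $\int xv<\infty$ and $q>0$. Choose $a\in(\ell,V)$ and apply Lemma 3 with $U(t)=-a(t-1)^2-2Vt$ on $[0,2]$. Constant functions $\psi$ have energy at least $-V$, while $1+\cos k_*x$ has less. This strict inequality survives a uniformly small change of $F$ on $[c,1]$. Apart from that interval, the proof of Lemma 3 needs only $F\ge0$ and $F(t)\ge F(c)+K(c-t)$ on $[0,c]$. So $F$ can be made smooth. Its ergodic minimizers are nonconstant and of constant sign. \qed

\pf{Proof of Theorem 2.} We construct a potential $U$ for Lemma 3. With one exponential and sharp interfaces, two kinds of pulses will be optimal in any order. The second exponential then selects the Sturmian order.

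Let $R_1=2$ and $R_2=9/4$. For $\sigma=1,2$, set
$$t_\sigma=R_\sigma+R_\sigma^{-1},\qquad l_\sigma=\log R_\sigma,\qquad
g_\sigma(A)=t_\sigma\Big(1-\frac1{A(t_\sigma-A)}\Big)1_{(1/R_\sigma,R_\sigma)}(A).$$
Then $R_2<t_1<t_2$, and $0\le g_1<g_2$ on $(1/R_2,R_2)$. Define $W(t)=c_1t(t_1-t)$ on $[0,t_1]$ and $W(t)=c_2(t-t_1)(t_2-t)$ on $[t_1,t_2]$. Choose $c_1,c_2>0$ so that
$$\gamma(t)=2\int_0^t\sqrt W\qquad\text{satisfies}\qquad2\gamma(t_\sigma)=\int g_\sigma\,dA\quad(\sigma=1,2).$$
For $\psi$ with values in $[0,t_2]$, put
$$A(x)=\int_0^\infty e^{-y}\psi(x-y)dy,\qquad B(x)=\int_0^\infty e^{-2y}\psi(x-y)dy,\qquad\tilde B(x)=\int_0^\infty e^{-2y}\psi(x+y)dy,$$
$$\cL=\kappa\psi'^2+\kappa^{-1}W(\psi)+1-\psi^2-h\psi+A\psi+\eps B\psi .$$
Here $\kappa,\eps>0$ and $h$ are small; in this proof $h$ is only a parameter of $U$. The quantity $\kappa^{-1}\E\cL$ has the form required in Lemma 3, with $v=(2\kappa)^{-1}(e^{-|x|}+\eps e^{-2|x|})$. Let $\bar e$ be the minimum of $\E\cL$. The constants $c,C$ below do not depend on $\kappa,\eps,h$.

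\smallskip
(1) {\it Calibration.} Regard $z=(\psi,A,B)$ as a path in $[0,t_2]^2\times[0,t_2/2]$, with $A'=\psi-A$ and $B'=\psi-2B$. Let $\Phi(z)$ be the infimum of $\int(\cL-\bar e)$ over all paths of finite length that start at $z$.

Changing the initial values of $A,B$ changes this integral by at most $C(|\Delta A|+\eps|\Delta B|)$. A linear ramp of slope $\pm1/\kappa$ changes $\psi$ at a cost $C|\Delta\psi|$. Closing a path with such a ramp and repeating it periodically shows that $\Phi\ge-C$. The same observations give
\begin{equation}\label{lip}
|\Delta\Phi|\le C(|\Delta\psi|+|\Delta A|+\eps|\Delta B|).
\end{equation}
By the definition of $\Phi$, every path satisfies
\begin{equation}\label{cal}
\int_x^y(\cL-\bar e)\ge\Phi(z(x))-\Phi(z(y)).
\end{equation}
Call $\psi:\R\to[0,t_2]$ {\it calibrated} if equality holds for all $x<y$. In a minimizer both sides have mean zero, so almost every sample is calibrated.

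Let $\psi$ be calibrated, with $z(x)=(t,A,B)$. Follow $\psi$ on $[x,y]$ starting from $(t,A,B^\circ)$, and let $y\to\infty$. This gives
\begin{equation}\label{super}
\Phi(t,A,B^\circ)\le\Phi(t,A,B)+\eps\tilde B(x)(B^\circ-B).
\end{equation}
Similarly, $\psi$ is minimal under compactly supported perturbations. Comparison with the truncation of $\psi+\chi$ to $[0,t_2]$ shows that $\psi\in C^{1,1}$. Where $\psi\notin\{0,t_1,t_2\}$,
\begin{equation}\label{EL}
2\kappa\psi''=\kappa^{-1}W'(\psi)-2\psi+P,\qquad P=(e^{-|\cdot|}+\eps e^{-2|\cdot|})*\psi-h,\qquad|P|+|P'|\le C.
\end{equation}

\smallskip
(2) {\it The sharp interface limit.} Let $q_\sigma$ be the function $t_\sigma1_{[l_\sigma,3l_\sigma]}$ on $[0,4l_\sigma]$. Along $q_\sigma$, starting from $A=1$, the field $A$ falls to $1/R_\sigma$, rises to $R_\sigma$, and returns to $1$. For step functions with values in $\{0,t_1,t_2\}$, define
$$\mathfrak c(x,y)=\int_x^y|d\gamma(\psi)|+\int_x^y(1-\psi^2+A\psi).$$
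We use the identity
\begin{equation}\label{id}
1-\psi^2+A\psi=\psi(A+A^{-1}-\psi)-(\log A)'.
\end{equation}
A {\it pulse} is a maximal interval on which $\psi>0$. Its {\it cost} is the variation of $\gamma(\psi)$ on its closure plus $\int\psi(A+A^{-1}-\psi)$.

This integrand is negative only when $\psi=t_\sigma$ and $A\in(1/R_\sigma,R_\sigma)$. There it equals $-g_\sigma(A)A'$. Since $R_2<t_1$, the field $A$ passes through each such value at most once during a pulse. A pulse of height $t_\sigma$ therefore costs at least $2\gamma(t_\sigma)-\int g_\sigma=0$. Equality holds only if $\psi\equiv t_\sigma$ on the pulse and $A$ runs exactly from $1/R_\sigma$ to $R_\sigma$. The cost is at least $c>0$ if $A\ge1$ at the start or $A\le1$ at the end.

Repeat $q_\sigma$ periodically, and smooth its jumps by solutions of $\kappa|\psi'|=\sqrt{W(\psi)}$, which have width $O(\kappa)$. This gives
\begin{equation}\label{upper}
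\bar e\le-ht_\sigma/2+C(\kappa+\eps),\qquad\sigma=1,2.
\end{equation}

Now let $\kappa_n,\eps_n,h_n\to0$ and let $\psi_n$ be calibrated. By \eqref{lip} and \eqref{cal}, the integrals of $\kappa_n\psi_n'^2+\kappa_n^{-1}W(\psi_n)\ge|\gamma(\psi_n)'|$ are locally bounded. As in \cite{Mo}, a subsequence converges almost everywhere to a step function $\psi$ with values in $\{0,t_1,t_2\}$. By \eqref{upper} and lower semicontinuity, for almost all $x<y$,
\begin{equation}\label{limit}
\mathfrak c(x,y)\le\liminf\int_x^y\cL_n\le\limsup\int_x^y\cL_n\le C(|\psi(x)-\psi(y)|+|A(x)-A(y)|).
\end{equation}
In particular $\mathfrak c\le C$. Since $1-\psi^2+A\psi\ge1-t_2\psi$, every interval of a certain fixed length has $\int\psi\ge1$. Hence $A\ge c$. Pulses have bounded length, since far inside a long pulse $1-\psi^2+A\psi$ is asymptotically at least $1-t_2(t_2-t_1)>0$.

By \eqref{id}, the costs of the pulses have a finite sum. So all but finitely many pulses begin with $A<1$ and end with $A>1$. Consequently there are {\it junctions}, meaning points with $\psi=0$ and $A=1$, arbitrarily far in both directions. Between two junctions, \eqref{limit} shows that the total cost is at most $0$.

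It follows that every pulse has cost zero, and $\psi$ is a concatenation of copies of $q_1$ and $q_2$. It also follows that $\bar e_n\to0$, and that no variation is lost in \eqref{limit}. Thus $\int|\gamma(\psi_n)'|\to\int|d\gamma(\psi)|$ on bounded intervals whose endpoints are not jumps.

\smallskip
(3) {\it Exact shape of the pulses.} The last statement implies that $\psi_n\to\psi$ locally uniformly away from the jumps. Let $t$ be a zero of $W$. The one-sided slopes of $W$ at $t$ are nonzero. So \eqref{EL} gives $|\psi_n-t|''\ge c\kappa_n^{-2}$ wherever $0<|\psi_n-t|<c$. Hence $\psi_n=\psi$ on compact sets free of jumps, for large $n$.

Take a short interval $J$ around a jump from $0$ to $t=t_\sigma$, and drop the index $n$. By convergence of the variation, $\psi$ crosses $[t/4,3t/4]$ only once in $J$, and $\max_J\psi\le t+o(1)$. The convexity just noted then gives $\psi\le t$ on $J$. The function
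$$E=\kappa\psi'^2-\kappa^{-1}W(\psi)-\psi(t-\psi)$$
vanishes at both ends of $J$ and satisfies $E'=(P-t)\psi'$ almost everywhere. Integrating by parts over $J$ gives $\sup_J|P-t|\le C|J|$.

When $\psi$ leaves $0$, it is convex and increasing. As long as it increases, $|E|\le C|J|\psi$. Therefore
\begin{equation}\label{slope}
\kappa\psi'^2\ge\tfrac12\psi(t-\psi)
\end{equation}
and $\psi'>0$ until $\psi$ reaches $3t/4$. The same argument, run backwards from the right end of $J$, applies down to $t/4$. The two pieces overlap because there is only one crossing. So the transition is strictly monotone and satisfies \eqref{slope}. Downward jumps are treated in the same way.

Since this applies to all sequences and all their translates, we obtain the following. Given $\eta>0$, if $\kappa,\eps,|h|$ are small enough, every calibrated function is cut by its junctions into {\it tiles} of types $1$ and $2$. Let $p$ be a tile of type $\sigma$, translated to start at $0$. It has maximum $t_\sigma$, and $\{p>u\}=(x_-(u),x_+(u))$ for $0<u<t_\sigma$. The functions $x_\pm$ are $C^1$ and strictly monotone, with
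\begin{equation}\label{tile}
|x_--l_\sigma|\le\eta,\qquad|x_+-3l_\sigma|\le\eta,\qquad|x_\pm'(u)|^2\le\frac{2\kappa}{u(t_\sigma-u)}.
\end{equation}
Since $A=1$ at both ends, the tile has length $L(p)=\log(1+\int e^xp)$.

\smallskip
(4) {\it Rigidity of the tiles.} Let $B_j,\tilde B_j$ be the values of $B,\tilde B$ at the $j$-th junction, and let $p_j$ be the next tile. Put $\Lambda(p)=e^{-2L(p)}$, $b(p)=\Lambda(p)\int e^{2x}p$ and $\tilde b(p)=\int e^{-2x}p$. Then
\begin{equation}\label{rec}
B_{j+1}=\Lambda(p_j)B_j+b(p_j),\qquad\tilde B_j=\Lambda(p_j)\tilde B_{j+1}+\tilde b(p_j).
\end{equation}
The integral of $\cL-\bar e$ over a tile $p$ that starts from $(0,1,B)$ is $S(p)+\eps B\tilde b(p)$, where
\begin{align*}
S(p)&=\int\big[\kappa p'^2+\kappa^{-1}W(p)-p^2-hp\big]+N(p),\\
N(p)&=(1-\bar e)L(p)+\int e^{-x}p+\frac12\iint\big(e^{-|x-y|}+\eps e^{-2|x-y|}\big)p(x)p(y).
\end{align*}
Combine \eqref{cal} with \eqref{super} at the $(j+1)$-th junction. This shows that $p_j$ minimizes
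\begin{equation}\label{tilemin}
S(p)+\eps\big[B_j\tilde b(p)+\tilde B_{j+1}b(p)+B_j\tilde B_{j+1}\Lambda(p)\big]
\end{equation}
among all $p\in H^1_0([0,L(p)])$ with values in $[0,t_2]$.

Let $p,p^\circ$ be tiles of the same type, taken from two calibrated functions, and write $t=t_\sigma$. Put $\xi_\pm=x^\circ_\pm-x_\pm$. Let $\bar\xi_\pm$ be their averages, and let $\|\cdot\|$ be the norm of $L^2(0,t)^2$. Let $p_\theta$ be the tile defined by $x_\pm+\theta\xi_\pm$. We claim that, for small $\eta,\kappa,\eps,|h|$,
\begin{equation}\label{convex}
S(p)+S(p^\circ)-2S(p_{1/2})\ge c\|\xi\|^2.
\end{equation}

A term $\int H(p)dx=\int H'(u)(x_+-x_-)du$, with $H(0)=0$, is affine in $\theta$ and does not contribute. The gradient term is $\kappa\sum_\pm\int du/|x_\pm'|$. By \eqref{tile} and the identity $\frac1y+\frac1z-\frac4{y+z}=\frac{(y-z)^2}{yz(y+z)}$, it contributes at least
$$c\kappa^{-1/2}\sum_\pm\int(u(t-u))^{3/2}\xi_\pm'^2\,du\ \ge\ c\kappa^{-1/2}\|\xi-\bar\xi\|^2.$$
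The last inequality follows by applying Cauchy--Schwarz to $\xi(u)-\xi(u')$, integrating in $u,u'$, and using $\int_0^t(u(t-u))^{-1/2}du=\pi$.

The integrals in $N$ are integrals in $u$, or in $u$ and $u'$, of functions of $x_\pm(u),x_\pm(u')$ with Lipschitz second derivatives. So $\partial_\theta^2N(p_\theta)$ is a bounded quadratic form in $\xi\in L^2$. It is within $C(\eta+\eps+|\bar e|)$ in norm of the form at $q_\sigma$ with $\eps=\bar e=0$. On constant $\xi$, the latter is the Hessian at $(l_\sigma,3l_\sigma)$ of
$$N(t1_{[y,z]})=\log\big(1+t(e^z-e^y)\big)+t(e^{-y}-e^{-z})+t^2(z-y-1+e^{y-z}).$$
With $r=R_\sigma^{-2}$, this Hessian is
$$(1-r^2)\big[\xi_-^2+(\xi_+-(1+r)\xi_-)^2\big],$$
which is positive definite. Hence $\partial^2_\theta N\ge c\|\xi\|^2-C\|\xi-\bar\xi\|^2$, and \eqref{convex} follows for small $\kappa$.

Put $u_j=B_j-B_j^\circ$ and $\tilde u_j=\tilde B_j-\tilde B_j^\circ$. Test the minimality of $p=p_j$ and of $p^\circ=p_j^\circ$ in \eqref{tilemin} with $p_{1/2}$, and add the two inequalities. The first and second $\theta$-derivatives of $\Lambda,b,\tilde b$ are $O(\|\xi\|)$ and $O(\|\xi\|^2)$. So
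$$c\|\xi\|^2\le C\eps\|\xi\|^2+C\eps(|u_j|+|\tilde u_{j+1}|)\|\xi\|.$$
Thus $\|\xi\|\le C\eps(|u_j|+|\tilde u_{j+1}|)$. By \eqref{rec}, with $\Lambda=\Lambda(p_j)\ge c$,
\begin{equation}\label{cone}
|u_{j+1}-\Lambda u_j|+|\tilde u_j-\Lambda\tilde u_{j+1}|\le C\eps(|u_j|+|\tilde u_{j+1}|).
\end{equation}

\smallskip
(5) {\it The sequence of types is balanced.} We have $b(q_\sigma)=\tilde b(q_\sigma)=\frac12t_\sigma(R_\sigma^{-2}-R_\sigma^{-6})$ and $\Lambda(q_\sigma)=R_\sigma^{-8}$. In particular
$$b(q_1)>0.29,\qquad b(q_2)+\tfrac12t_2\Lambda(q_2)<0.27.$$
For small $\eta$, it follows that $B>0.28$ at the end of every tile of type $1$, and $B<0.28$ at the end of every tile of type $2$. The same holds for $\tilde B$ at the start of a tile.

Suppose that the words $1X1$ and $2X2$ occur in calibrated functions $\psi$ and $\psi^\circ$, for some word $X$ of length $n\ge0$. Number the junctions along $X$ by $0,\dots,n$. Then $u_0>0$ and $\tilde u_n>0$. Adding \eqref{super} for $\psi$ and for $\psi^\circ$ gives $u_j\tilde u_j\le0$ for every $j$. So $d_j=u_j-\tilde u_j$ satisfies $d_0>0>d_n$, which is already absurd if $n=0$.

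Choose $j$ with $d_j>0\ge d_{j+1}$. Then $u_j\ge0\ge\tilde u_j$ and $u_{j+1}\le0\le\tilde u_{j+1}$, and \eqref{cone} reads
$$|u_{j+1}|+|\tilde u_j|+\Lambda(u_j+\tilde u_{j+1})\le C\eps(u_j+\tilde u_{j+1}).$$
For small $\eps$, all four numbers vanish. This contradicts $d_j>0$.

We now use \cite[Prop.~2.1.3]{Lo}: if a set of binary words is closed under taking subwords of consecutive letters and contains no pair $1X1$, $2X2$, then the numbers of $2$'s in two of its words of equal length differ by at most one. The largest such number is subadditive in the length, and the smallest is superadditive. Hence there is $\rho(h)\in[0,1]$ such that every block of $n$ tiles, in every calibrated function, contains $n\rho(h)+\theta$ tiles of type $2$, with $|\theta|\le1$.

\smallskip
(6) {\it All frequencies occur.} Fix $\eta$ small, and then $h_*>0$ so that steps (3)--(5) hold for $\kappa,\eps,|h|\le h_*$. If $h_k\to h$, a subsequence of minimizers converges weakly to a minimizer. By Skorokhod's theorem, we can then find calibrated functions for $h_k$ that converge locally uniformly to one for $h$. They eventually share a word of any given length. So $\rho$ is continuous.

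By \eqref{lip} and calibration, $\int(\cL-\bar e)=O(\eps)$ over each tile. The transitions have width $O(\sqrt\kappa)$ by \eqref{tile}. The lower bound on the cost in step (2) therefore gives $\int\cL\ge-h\int p-C\sqrt\kappa$. If a tile of type $\sigma$ occurs, it follows that
$$\bar e\ge-ht_\sigma/2-C(\eta|h|+\sqrt\kappa+\eps).$$
Fix $\kappa,\eps$ with $\sqrt\kappa+\eps$ much smaller than $h_*$. Comparison with \eqref{upper} excludes type $1$ at $h=h_*$ and type $2$ at $h=-h_*$. So $\rho(h)$ takes every value in $[0,1]$.

When $\rho(h)$ is irrational, every calibrated function is Sturmian. Lemma 3 and (b) complete the proof. \qed

\section{An example in a magnetic field}\label{four}

In this section $F(t)=(|t|-1)^2=\min_{s=\pm1}(t-s)^2$, the well used in Section 4 of \cite{GLL}. We show that the proportion of long intervals between the zeros of a minimizer can depend continuously on $h$.

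\pf{Proof of Theorem 3.} (1) {\it Spin formulation.} Let $\hat G(k)=(1+k^2+\hat v(k))^{-1}$. By Wiener's lemma, $G\in L^1$. It depends continuously on $v\in L^1$, is Lipschitz, and has $G(0)>0$. Minimizing over $\phi$ at fixed $s$ shows that minimizers have the form $\phi=G*(s+h)$, where the stationary process $s=\pm1$ minimizes
$$1-\E\big[(s+h)\,G*(s+h)\big].$$
In particular $\phi,\phi',\phi''$ are bounded, and minimizers exist. As in (a), almost every $s$ is {\it stable}: for each change $\Delta s$ of bounded support,
$$\langle\Delta s,G*\Delta s\rangle+2\langle\Delta s,\phi\rangle\le0.$$

For stable $s$, flipping small sets shows that $s\phi\ge0$. Suppose that $\phi(x_0)=0$. Replace $s$ on $[x_0,x_0+\delta]$ by the value it takes less often there. Stability gives $c\delta^2\le2|\phi'(x_0)|\delta^2+C\delta^3$, so $|\phi'(x_0)|\ge c/2$. Hence the jumps $x_i$ of $s$ are exactly the zeros of $\phi$, they are transversal, and the {\it gaps} $r_i=x_{i+1}-x_i$ are at least some $d>0$. The constant $d$ is locally uniform in $(v,h)$. Thus stable configurations are compact for local convergence of their jumps, and stability persists in limits of $(v,h)$.

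\smallskip
(2) {\it A point of coexistence.} Take $h=0$ and $v=\lambda e^{-\alpha|x|}$, and suppose that
$$(k^2+1)(k^2+\alpha^2)+2\lambda\alpha=(k^2+\zeta^2)(k^2+\bar\zeta^2),\qquad\zeta=\zeta_1(1+i\omega),\quad\zeta_1,\omega>0 .$$
Partial fractions give
$$G(x)=\frac{{\rm Im}\big[(\zeta^2-\alpha^2)\zeta^{-1}e^{-\zeta|x|}\big]}{2\,{\rm Im}\,\zeta^2}.$$
Put $\vartheta=\arg((\zeta^2-\alpha^2)\zeta^{-3})$. Any small $\omega$ and $\vartheta/\omega$ can be prescribed. Indeed, with $a=\alpha^2/\zeta_1^2$ the equations are
$$a=1-\omega^2-2\omega\cot(\vartheta+3\arctan\omega),\qquad\zeta_1^2=(2-2\omega^2-a)^{-1},\qquad2\lambda\alpha=|\zeta|^4-\alpha^2 .$$
As $\omega,\vartheta/\omega\to0$, they give $\alpha^2\to1/5$, $\zeta_1^2\to3/5$ and $2\lambda\alpha\to4/25$. So $d$ is uniform in this limit.

Measure lengths in units of $1/\zeta_1$. Relative to the constant configuration, finitely many jumps have energy $\frac12\iint G(x-y)(s(x)-s(y))^2$. In a suitable unit of energy, two integrations turn this into
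$$\sum_{i,j}(-1)^{i+j}K(x_i-x_j),\qquad K(x)=e^{-|x|}\sin(\vartheta-\omega|x|).$$
Equally spaced jumps with gap $T$ have relative energy per jump
\begin{equation}\label{g}
g(T)=\sum_{j\in\mathbb Z}(-1)^jK(jT)=\frac{\sin\vartheta\sinh T+\cos\vartheta\sin\omega T}{\cosh T+\cos\omega T}.
\end{equation}
Choose $\tan\vartheta=\max_{T>0}(-\sin\omega T/\sinh T)$, and call the resulting interaction $v_0$. For small $\omega$, the maximum is attained at a single point $T_0\in(\pi/\omega,\pi/\omega+1)$, and $0<\vartheta\le Ce^{-\pi/\omega}$. Then $g\ge0$, with equality only at $T_0$, and $g(\infty)>0$. Since $e_T$ is at least the energy of the corresponding square wave $s$, the constants $s=\pm1$ are minimizers.

\smallskip
(3) {\it A forbidden distance.} Let $s$ be stable for $(v_0,0)$. Let $E_{pq}$ be the relative energy of the configuration whose only jumps are $x_p,\dots,x_q$. Removing all these jumps from $s$, or all but one if their number is odd, gives
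\begin{equation}\label{block}
E_{pq}\le\sin\vartheta+C(e^{-r_{p-1}}+e^{-r_q}).
\end{equation}
Here a missing gap counts as infinite, and $C$ does not depend on $\omega$.

Repeat the block periodically with very long spacers, and apply \eqref{chess} to the convolution of the resulting configuration with $G$. Its relative energy per block is at most $E_{pq}+o(1)$. It is also at least the sum of $g(T)$ over the lengths $T$ of the nodal intervals belonging to one repetition. As the block exhausts the jumps and the spacers grow, these functions converge locally in $C^1$ to $\phi$, whose zeros are transversal. Since $g\ge0$, Fatou's lemma gives
$$\sum_ig(r_i)\le\liminf E_{pq}.$$
By \eqref{block} the sum is finite. So $r_i\to T_0$ in any direction in which there are infinitely many jumps. Using \eqref{block} again, we get $\sum_ig(r_i)\le Ce^{-\pi/\omega}$. But $g(T)\ge c\,\omega e^{-T}$ on $[d,0.9\pi/\omega]$. For small $\omega$, all gaps therefore exceed $0.9\pi/\omega$.

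Stability under moving a single jump shows that
$$\Sigma_i=\sum_{p\le i<q}(-1)^{p+q}K'(x_q-x_p)$$
does not depend on $i$. It vanishes if there is a last jump. Otherwise it tends to $g'(T_0)/2=0$. Hence $|K'(r_i)|\le Ce^{-r_i-0.9\pi/\omega}$. At $r=3\pi/(2\omega)$ we have $|K'(r)|\ge e^{-r}/2$, so no gap equals $r$.

Fix such a small $\omega$. By compactness, there are $\eta>0$ and a neighborhood $\mathcal N$ of $(v_0,0)$ in which every gap of every stable configuration exceeds $0.8\pi/\omega$ and differs from $r$ by more than $\eta$.

Let $n$ be the density of jumps in a minimizer, and let $n_r$ be the density of gaps longer than $r$. In $\mathcal N$, both are determined by the correlation $\Gamma(z)=\E s(0)s(z)$:
\begin{equation}\label{slopes}
\Gamma'(z)=-2n\quad\text{for small }z>0,\qquad\Gamma'(z)=2n-4n_r\quad\text{for }z\text{ near }r.
\end{equation}
Indeed, a jump at $z$ contributes $-2$ if there is no jump in $(0,z)$, and $+2$ if there is one. Two jumps in $(0,z)$ are impossible.

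\smallskip
(4) {\it Choice of $v$.} Decrease $h_0$ so that $\{v_0\}\times[0,h_0]\subset\mathcal N$. At $(v_0,h_0)$ the only minimizer is $s\equiv1$. So for $v$ near $v_0$, all minimizers at $h_0$ have $\E s>1/2$.

Decrease $\vartheta$ slightly, obtaining an exponential $v_1$ near $v_0$. By \eqref{g}, some square wave now has lower energy than the constant, while those with gap at least $r$ have higher energy. Hence $e_0<\inf_{T\ge r}e_T$ for all $v$ near $v_1$. For small $\delta$, take
$$v(x)=v_1(x)+\frac\delta{(1+|x|)^2}+\sum_{j\ge1}\lambda_je^{-(1+1/j)|x|},\qquad0\le\lambda_j\le\delta2^{-j}.$$
This is completely monotone and has infinite first moment. By Theorem 1(iii) and step (1), the ergodic minimizers at $h=0$ are simply periodic. Their gap is less than $r$, so $n_r=0$. By Lemma 2, the mean $m=\E\phi$ is the same for all minimizers at given parameters. By compactness, it is continuous in the parameters.

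We claim that, for almost every choice of the $\lambda_j$, the function $\Gamma$ is the same for all minimizers at each $h\in[0,h_0]$. Fix $j$ and the other coefficients, and put $y=\E[\phi\,w_{1+1/j}]$. For minimizers at $(h,\lambda_j)$ and $(h^\circ,\lambda_j^\circ)$, adding the two minimality inequalities gives
$$(\lambda_j-\lambda_j^\circ)(y-y^\circ)\le2(h-h^\circ)(m-m^\circ).$$
For rationals $y_1<y_2$, let $J$ be the closed set of $(h,\lambda_j)$ at which one minimizer has $y\le y_1$ and another has $y\ge y_2$. Any two points of $J$ satisfy
$$(y_2-y_1)|\Delta\lambda_j|\le2|\Delta h|\,|\Delta m|.$$
Since $m$ is bounded and uniformly continuous, $|\Delta\lambda_j|=o(|\Delta h|)$ uniformly on $J$. Dividing $[0,h_0]$ into short intervals shows that the projection of $J$ on the $\lambda_j$-axis has measure zero.

By Fubini's theorem, for almost every $(\lambda_j)$, all the numbers $\E[\phi\,w_{1+1/j}]$ are uniquely determined at every $h$. They are, up to known factors, values of the Stieltjes transform of the spectral measure of $\phi$ at points with a limit in its domain of analyticity. So they determine that measure. Together with $m$, it determines $\Gamma$. This proves the claim.

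\smallskip
(5) {\it Conclusion.} Fix such a $v$. By uniqueness and compactness, $\Gamma$ is continuous in $h$. By \eqref{slopes}, so are $n$ and $n_r$, and they are the same for all minimizers at a given $h$.

The mean $\E s$ is continuous and nondecreasing in $h$, and vanishes at $0$. Choose $h_1\in(0,h_0)$ with $\E s=1/2$. On $[0,h_1]$ we have $n>0$, since an ergodic state without jumps has $|\E s|=1$. At $h_1$ we have $n_r>0$, since gaps in $[0.8\pi/\omega,1.5\pi/\omega]$ would give $|\E s|\le7/23$.

So $n_r/n$ is continuous and nonconstant on $[0,h_1]$. It is therefore irrational for uncountably many $h$. A periodic minimizer would make it rational, and (b) completes the proof. \qed

\head{Remark.} Formula \eqref{g} also applies to $v=\lambda e^{-|x|}$, the case computed in \cite{GLL}. The value $\lambda=3/2$ given there for the transition corresponds to $\vartheta=0$, where a single kink has zero energy. But then $g(T)<0$ for $\pi<\omega T<2\pi$. So a periodic state already has lower energy than the constant for $\lambda$ slightly below $3/2$.

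\section{Discussion and connection with related work}\label{five}

For the usual even wells, the minimizers are constant or simply periodic, whatever the completely monotone interaction. In general, reflection positivity organizes the sign changes of a minimizer but places no such restriction on its oscillations within one phase. The examples above have corners in $F$. We do not know whether Theorem 2 holds with a smooth well, or Theorem 3 with the quartic well.

Periodicity for small gradient coefficient and special kernels was proved in \cite{M,CO}; see also \cite{AM}. Finiteness of the optimal period for certain power laws in a perturbative regime is shown in \cite{DKR}, and approximate periodicity for a Kac model in \cite{BEGM}. For sharp interfaces see \cite{GLLfield} and the recent papers \cite{DPPS,R}. Theorem 3 shows that the periodicity in a field proved in \cite{GLLfield} does not extend to diffuse interfaces. With a single exponential, the substitution $\phi=A'+\alpha A$ gives a second order Lagrangian of the kind for which Leizarowitz and Mizel \cite{LM} found periodic minimizers by a planar argument. Two exponentials is thus the first case in which one can expect a counterexample.

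Sturmian ground states are well known in lattice gases with convex repulsion \cite{H,PU,BB,EKM}, in the Frenkel--Kontorova model \cite{AL}, and in ergodic optimization \cite{Bo}. Those models contain a lattice or a periodic structure from the start. The functional studied here is invariant under all translations, and the discreteness comes from the minimization.

Several of the tools are borrowed. The decomposition \eqref{chess} is the Dirichlet analogue of the Neumann decomposition in \cite{M,CO,GLLfield}. The physical idea behind Lemma 2, that a long range repulsion forbids phase coexistence, appears in \cite{SK}. Calibrations and generic uniqueness of minimizing measures go back to \cite{LM,Ma}. The interpolation of level sets in \eqref{convex} is a form of displacement interpolation \cite{Mc}, and step (5) of the proof of Theorem 2 is modeled on the exchange arguments of \cite{H,AL}.

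\end{document}
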